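\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[An explicit balanced metric on twistor spaces]{An Explicit Balanced Metric on the Twistor Space of a Hypercomplex Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hermitian metric is balanced if its Hermitian form is coclosed. Kaledin and Verbitsky \cite{KV} showed that the product metric on the twistor space of a hyperk\"ahler manifold has this property, and Tomberg \cite{T} showed by a positivity argument that the twistor space of any compact hypercomplex manifold carries some balanced metric. We give a short proof of Tomberg's theorem by writing such a metric down. It is the product metric corrected by the Lee form, and it is checked by expanding the wedge product of two 1-forms. Compactness is not needed.
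\vskip 0.25 cm
\noindent \textbf{Keywords.} Hypercomplex manifold; Twistor space; Balanced metric; Lee form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The hyperk\"ahler manifolds of Calabi \cite{C}, and more generally hypercomplex manifolds \cite{Bo}, carry a whole two-sphere of complex structures. Twistor theory assembles these into one complex structure on the product $Z$ of the manifold with the sphere. K\"ahler metrics are seldom available on twistor spaces, and the natural substitutes are the balanced metrics studied by Michelsohn in \cite{Mi}. She observed that the twistor spaces of self-dual 4-manifolds \cite{AHS} are balanced for the metric defined by the Levi-Civita connection. In higher dimensions, Kaledin and Verbitsky \cite{KV} proved that the product metric on $Z$ is balanced in the hyperk\"ahler case. Ivanov and Minchev \cite{IM} considered quaternionic K\"ahler manifolds with torsion, and found that the twistor metrics defined by the torsion connection are balanced exactly when the torsion 1-form vanishes.

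The theorem that $Z$ is balanced for every compact hypercomplex manifold $M$ is due to Tomberg \cite{T}. His proof has three steps. The first is a computation, in coordinates, of the relevant component of $dd^c(\omega_M^{n-1})$, where $n = \dim_{\mathbb{C}} M$ and $\omega_M$ is the Hermitian form along the fibres of $Z \to S^2$; the cases $n = 2$ and $n > 2$ are treated separately. The second is an estimate which, together with compactness, shows that adding a large multiple of $\omega_M^n$ gives a strictly positive form. The third is Michelsohn's extraction of an $n$-th root of a strictly positive $(n,n)$-form. Lin and Zheng \cite{LZ} later carried this method over to generalized twistor spaces. We know of no earlier proof along different lines.

The aim of this article is a proof that needs none of the three steps. We define a metric on $Z$ by a one-line formula, from which its positivity is evident, and check that the $n$-th power of its Hermitian form is a top-degree form on $M$ plus an exact form. The argument is the same in all dimensions and applies to noncompact $M$ as well. Three ingredients come from earlier work. Building a twistor metric from a connection is classical (see \cite{Mi, IM}). Seeking the closed form as a volume form of $M$ plus an exact form is Tomberg's idea. Finally, it is well known that the complex structures of a hyperhermitian manifold share one Lee form (see \cite{FG} and Lemma 4.1 of \cite{GM}); we include a short proof. Our contribution is the choice of the connection and the resulting identity (\ref{eq:main}).

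\section{Balanced manifolds}
Let $(M, I, g)$ be a Hermitian manifold of complex dimension $n$, with Hermitian form $\omega(X,Y) = g(IX,Y)$. On 1-forms we put $I\xi = -\xi \circ I$, which corresponds under $g$ to the action of $I$ on vectors. With this convention, a holomorphic function $u + \sqrt{-1}\,v$ satisfies $dv = I\,du$, and $\omega = \sum_i e_i \wedge Ie_i$ in any orthonormal coframe $e_1, Ie_1, \ldots, e_n, Ie_n$. Write
\[
\Omega_M = \frac{\omega^n}{n!}, \qquad \phi = \frac{\omega^{n-1}}{(n-1)!}.
\]
The metric is \emph{balanced} if $d\phi = 0$, and a complex manifold is balanced if it admits such a metric. We need just one standard identity from linear algebra.

\begin{lemma} \label{lem:linear}
For all 1-forms $\xi, \zeta$ we have $\xi \wedge \zeta \wedge \phi = g(I\xi, \zeta)\, \Omega_M$.
\end{lemma}

\begin{proof}
We have $\phi = \sum_i \bigwedge_{j \ne i} (e_j \wedge Ie_j)$. Let $\xi$ and $\zeta$ run over the coframe. Both sides equal $\Omega_M$ for the pairs $(e_i, Ie_i)$, equal $-\Omega_M$ for the pairs $(Ie_i, e_i)$, and vanish otherwise.
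\end{proof}

In particular, the map $\xi \mapsto \xi \wedge \phi$ from $\Lambda^1 M$ to $\Lambda^{2n-1} M$ is injective, hence bijective. So there is a unique 1-form $\theta$ with $d\phi = \theta \wedge \phi$, called the \emph{Lee form}.

\section{Twistor spaces of hyperk\"ahler manifolds}
This section sets up the notation and recovers the theorem of Kaledin and Verbitsky, whose proof shows what has to be corrected in general.

A manifold $M$ is \emph{hypercomplex} if it is equipped with complex structures $I, J, K$ such that $IJ = -JI = K$. We identify their real span $\Imag \mathbb{H}$ with the oriented Euclidean space $\mathbb{R}^3$ by means of the basis $I, J, K$. Every $A$ in the unit sphere $S^2$ satisfies $A^2 = -1$. A metric $g$ is \emph{hyperhermitian} if it is Hermitian for $I$, $J$ and $K$, and therefore for all $A \in S^2$. Any Riemannian metric $g_0$ yields one, namely
\begin{equation} \label{eq:average}
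g = g_0 + g_0(I\cdot, I\cdot) + g_0(J\cdot, J\cdot) + g_0(K\cdot, K\cdot).
\end{equation}
Fix a hyperhermitian metric $g$, let $n = \dim_{\mathbb{C}} M$, and for $A \in S^2$ put
\[
\omega_A = g(A\cdot, \cdot), \qquad \phi_A = \frac{\omega_A^{n-1}}{(n-1)!}.
\]
The metric is \emph{hyperk\"ahler} if every $\omega_A$ is closed. Since $S^2$ is connected, all $A$ induce the same orientation, so the volume form $\Omega_M = \omega_A^n/n!$ does not depend on $A$. Note also that the quaternionic relations hold for the action of $I, J, K$ on 1-forms.

\begin{lemma} \label{lem:lee}
Let $(M, I, J, K, g)$ be hyperhermitian, and let $A, B \in S^2$.
\begin{enumerate}
\item[(a)] If $A = a_1 I + a_2 J + a_3 K$, then $\phi_A = a_1 \phi_I + a_2 \phi_J + a_3 \phi_K$.
\item[(b)] If $\xi, \xi'$ are 1-forms with $A\xi = B\xi'$, then $\xi \wedge \phi_A = \xi' \wedge \phi_B$.
\item[(c)] There is a 1-form $\theta$, independent of $A$, such that $d\phi_A = \theta \wedge \phi_A$.
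\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear}, which is a pointwise statement, $\xi \wedge \zeta \wedge \phi_A = g(A\xi, \zeta)\,\Omega_M$. The right side is linear in $A$ and depends on $(A, \xi)$ only through $A\xi$. As the wedge pairing into top degree is nondegenerate, this gives (a) and (b).

For (c), let $\theta_I, \theta_J, \theta_K$ be the three Lee forms, and let $u + \sqrt{-1}\,v$ be a local $I$-holomorphic function. Then $K\,dv = KI\,du = J\,du$, so $du \wedge \phi_J = dv \wedge \phi_K$ by (b). Applying $d$, we get
\[
\theta_J \wedge du \wedge \phi_J = \theta_K \wedge dv \wedge \phi_K = \theta_K \wedge du \wedge \phi_J.
\]
At a given point $du$ can be any covector, so $\theta_J = \theta_K$ by Lemma \ref{lem:linear}. Permuting $I, J, K$ cyclically gives $\theta_K = \theta_I$, and (a) extends the conclusion to all $A$.
\end{proof}

The \emph{twistor space} of $M$ is $Z = M \times S^2$, with the almost complex structure given at the point $(m, A)$ by
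\[
\mathcal{I}(X, V) = (AX, A \times V), \qquad X \in T_m M, \quad V \in T_A S^2 = A^{\perp},
\]
where the cross product $A \times V$ equals the quaternion product $AV$. This structure is integrable \cite{S, K}, so $Z$ is a complex manifold of dimension $n+1$. A metric on $Z$ with Hermitian form $\omega$ is thus balanced when $d(\omega^n) = 0$. We denote by $x = (x_1, x_2, x_3)$ the coordinate functions on $S^2 \subseteq \mathbb{R}^3$ and by $\omega_{S^2}$ the area form. Forms and metrics on the two factors are pulled back to $Z$ without change of notation.

\begin{theorem}[Kaledin--Verbitsky] \label{thm:kv}
If $M$ is hyperk\"ahler, the product metric on $Z$ is balanced.
\end{theorem}

\begin{proof}
For any hyperhermitian $g$, the Hermitian form $\omega_0$ of the product metric equals $\omega_A + \omega_{S^2}$ at $(m, A)$. Put $\Phi = x_1\phi_I + x_2\phi_J + x_3\phi_K$. Since $dx_i \wedge \omega_{S^2} = 0$, Lemma \ref{lem:lee} gives
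\[
d\left(\frac{\omega_0^n}{n!}\right) = d\left(\Omega_M + \Phi \wedge \omega_{S^2}\right) = \theta \wedge \Phi \wedge \omega_{S^2}.
\]
In the hyperk\"ahler case $\theta = 0$.
\end{proof}

\section{Twistor spaces of hypercomplex manifolds}
The Lee form is thus the only reason why the product metric $g + dx_1^2 + dx_2^2 + dx_3^2$ can fail to be balanced. We compensate for it by replacing $dx$ with the triple of 1-forms
\[
\beta = (\beta_1, \beta_2, \beta_3) = dx + \tfrac{1}{2}\, \Theta \times x, \qquad \text{where } \Theta = (I\theta, J\theta, K\theta).
\]
In other words, we differentiate $x$ using the connection $d + \frac{1}{2}\Theta \times {}$ on the trivial bundle with fibre $\Imag \mathbb{H}$. We will also use the $(2n-1)$-form on $Z$ obtained as the scalar product of $x \times dx$ with $(\phi_I, \phi_J, \phi_K)$:
\[
\eta = (x_2\,dx_3 - x_3\,dx_2) \wedge \phi_I + (x_3\,dx_1 - x_1\,dx_3) \wedge \phi_J + (x_1\,dx_2 - x_2\,dx_1) \wedge \phi_K.
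\]

\begin{theorem} \label{thm:main}
Let $(M, I, J, K, g)$ be a hyperhermitian manifold of complex dimension $n$, compact or not. Then
\[
h = g + \beta_1^2 + \beta_2^2 + \beta_3^2
\]
is a Hermitian metric on its twistor space $Z$, and the Hermitian form $\omega$ of $h$ satisfies
\begin{equation} \label{eq:main}
\frac{\omega^n}{n!} = \left(1 + \tfrac{1}{4}|\theta|_g^2\right) \Omega_M + \tfrac{1}{2}\, d\eta.
\end{equation}
In particular, $h$ is balanced, and so the twistor space of every hypercomplex manifold is balanced.
\end{theorem}

\begin{proof}
Any positively oriented orthonormal basis of $\Imag \mathbb{H}$ satisfies the quaternionic relations and may be used in place of $I, J, K$. By Lemma \ref{lem:lee}, such a change of basis leaves $\theta$ unchanged and multiplies the triples $x$, $\Theta$ and $(\phi_I, \phi_J, \phi_K)$ by the same constant matrix in $SO(3)$. It therefore does not affect $h$ or $\eta$, which are built from scalar and cross products. So it is enough to verify the first two assertions at a point $(m, I)$.

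At this point $x = (1,0,0)$, $dx_1 = 0$ and $\mathcal{I}\,dx_2 = dx_3$. Hence
\[
\beta_1 = 0, \qquad \beta_2 = dx_2 + \tfrac{1}{2} K\theta, \qquad \beta_3 = dx_3 - \tfrac{1}{2} J\theta = \mathcal{I}\beta_2.
\]
Adjoining $\beta_2, \mathcal{I}\beta_2$ to an orthonormal coframe $e_1, Ie_1, \ldots, e_n, Ie_n$ of $M$ gives a coframe of $Z$, and $h$ is the sum of its squares. Thus $h$ is a Hermitian metric, with $\omega = \omega_I + \beta_2 \wedge \beta_3$.

Since $IJ = K$ and $IK = -J$, Lemmas \ref{lem:linear} and \ref{lem:lee} give
\begin{gather*}
J\theta \wedge \phi_I = \theta \wedge \phi_K = d\phi_K, \qquad K\theta \wedge \phi_I = -\theta \wedge \phi_J = -d\phi_J, \\
J\theta \wedge K\theta \wedge \phi_I = |\theta|_g^2\, \Omega_M.
\end{gather*}
Therefore
\begin{align*}
\frac{\omega^n}{n!} &= \Omega_M + \left(dx_2 + \tfrac{1}{2} K\theta\right) \wedge \left(dx_3 - \tfrac{1}{2} J\theta\right) \wedge \phi_I \\
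&= \left(1 + \tfrac{1}{4}|\theta|_g^2\right) \Omega_M + \tfrac{1}{2}\left(2\, dx_2 \wedge dx_3 \wedge \phi_I + dx_3 \wedge d\phi_J - dx_2 \wedge d\phi_K\right).
\end{align*}
Differentiating the three summands of $\eta$, and then putting $x = (1,0,0)$ and $dx_1 = 0$, gives exactly the three terms in the last bracket. This proves (\ref{eq:main}).

The first term on the right of (\ref{eq:main}) is the pullback of a top-degree form on $M$, and the second is exact. Hence $d(\omega^n) = 0$. Finally, every hypercomplex manifold has a hyperhermitian metric by (\ref{eq:average}).
\end{proof}

For compact $M$, the last assertion is Theorem 2 of \cite{T}. When $\theta = 0$, the metric $h$ is the product metric of Theorem \ref{thm:kv}. For noncompact $M$, the formula for $h$ gives a little more than existence.

\begin{corollary}
The twistor space of a connected hypercomplex manifold admits a complete balanced metric.
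\end{corollary}

\begin{proof}
Choose $g_0$ complete in (\ref{eq:average}). Since $h \ge g \ge g_0$, a closed $h$-bounded subset of $Z$ lies in the product of a closed $g_0$-ball with $S^2$, and is therefore compact. So $h$ is complete.
\end{proof}

\begin{thebibliography}{AHS}

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, ``Self-duality in four-dimensional Riemannian geometry'', \emph{Proc. Roy. Soc. London Ser. A} \textbf{362} (1978), pp. 425--461

\bibitem[Bo]{Bo} C. P. Boyer, ``A note on hyper-Hermitian four-manifolds'', \emph{Proc. Amer. Math. Soc.} \textbf{102} (1988), pp. 157--164

\bibitem[C]{C} E. Calabi, ``M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes'', \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{12} (1979), pp. 269--294

\bibitem[FG]{FG} E. Fusi, G. Gentili, ``Special metrics in hypercomplex geometry'', arXiv:2401.13056

\bibitem[GM]{GM} G. Gentili, A. Moroianu, ``Semi-integrable almost hyperhermitian structures'', arXiv:2606.22653

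\bibitem[IM]{IM} S. Ivanov, I. Minchev, ``Quaternionic K\"ahler and hyperK\"ahler manifolds with torsion and twistor spaces'', arXiv:math/0112157

\bibitem[K]{K} D. Kaledin, ``Integrability of the twistor space for a hypercomplex manifold'', \emph{Selecta Math. (N.S.)} \textbf{4} (1998), pp. 271--278

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, ``Non-Hermitian Yang-Mills connections'', \emph{Selecta Math. (N.S.)} \textbf{4} (1998), pp. 279--320

\bibitem[LZ]{LZ} H. Lin, T. Zheng, ``Higher dimensional generalizations of twistor spaces'', arXiv:1609.09438

\bibitem[Mi]{Mi} M. L. Michelsohn, ``On the existence of special metrics in complex geometry'', \emph{Acta Math.} \textbf{149} (1982), pp. 261--295

\bibitem[S]{S} S. M. Salamon, ``Differential geometry of quaternionic manifolds'', \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{19} (1986), pp. 31--55

\bibitem[T]{T} A. Tomberg, ``Twistor spaces of hypercomplex manifolds are balanced'', \emph{Adv. Math.} \textbf{280} (2015), pp. 282--300; arXiv:1409.1642

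\end{thebibliography}
\end{document}
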